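\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Nq}{\mathbb{Z}_{\geq 0}[q]}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\wh}{\widehat}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\newcommand{\pbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_p}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[On subgroup polynomials]{On $q$-log concavity and unimodality of subgroup polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The \emph{subgroup polynomial} $\al_\la(k;q)$ counts, at $q=p$, the subgroups of order $p^k$ in an abelian $p$-group of type $\la$. We prove that these polynomials are \emph{strongly $q$-log concave} in $k$ for every $\la$; the elementary abelian case is a theorem of Butler and of Krattenthaler. In contrast, we disprove Butler's conjecture that each subgroup polynomial has unimodal coefficients. We also show that the subgroup lattice of a finite abelian $p$-group has the normalized matching property exactly when the group is homocyclic, which removes the restriction to large primes from a theorem of Wang and Wang.
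\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

For a prime $p$ and a partition $\la=(\la_1\geq\cdots\geq\la_r)$ of $n$, the abelian $p$-group of \emph{type} $\la$ is
\[
G_\la(p)=\Z/p^{\la_1}\Z\times\cdots\times\Z/p^{\la_r}\Z.
\]
It is \emph{homocyclic} if all parts of $\la$ are equal. We write $L_\la(p)$ for its lattice of subgroups, in which a subgroup of order $p^k$ has rank $k$.

A classical formula of Delsarte, Dyubyuk, and Yeh (see \cite{Butler-memoir,Kirillov}) says that the number of subgroups of type $\nu\subseteq\la$ in $G_\la(p)$ is the value at $q=p$ of
\begin{equation} \label{eq:type-count}
\prod_{j\geq 1} q^{\nu'_{j+1}(\la'_j-\nu'_j)}\qbinom{\la'_j-\nu'_{j+1}}{\nu'_j-\nu'_{j+1}}.
\end{equation}
Here $\la'$ and $\nu'$ are the conjugate partitions, $\qbinom{m}{k}=\prod_{i=1}^k [m-k+i]_q/[i]_q$, and $[m]_q=1+q+\cdots+q^{m-1}$. The sum of (\ref{eq:type-count}) over all $\nu\subseteq\la$ of size $k$ is the \emph{subgroup polynomial} $\al_\la(k;q)$, so that
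\[
\al_\la(k;p)=|\{H\leq G_\la(p) \: : \: |H|=p^k\}|.
\]
For $\la=(1^n)$ it equals $\qbinom{n}{k}$. Subgroup polynomials also count the invariant subspaces of a nilpotent matrix over $\mathbb{F}_q$, and they occur as coefficients of modified Hall--Littlewood polynomials and as $q$-supernomial coefficients (see \cite{Kirillov}).

There are two basic questions about the shape of $\al_\la(k;q)$, one for each of its arguments. In 1987 Butler \cite{Butler-unimodal} proved that the sequence $(\al_\la(k;q))_k$ is coefficientwise unimodal, which leads to the question of whether it is coefficientwise log-concave:
\begin{equation} \label{eq:question}
\al_\la(k;q)^2-\al_\la(k-1;q)\,\al_\la(k+1;q)\in\Nq\,?
\end{equation}
For $\la=(1^n)$ this was conjectured in \cite{Butler-unimodal} and proved by Butler \cite{Butler-qlc} and Krattenthaler \cite{Krattenthaler}, and later by induction by Sagan \cite{Sagan}. As far as we know, the question has remained open for general $\la$, even as a numerical inequality at $q=p$. The second question, a conjecture from Butler's 1994 memoir \cite{Butler-memoir}, is whether the coefficients of each single polynomial $\al_\la(k;q)$ are unimodal.

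This paper answers the first question affirmatively and the second negatively. Our starting point is an idea of Gaetz and Gao \cite{Gaetz-Gao}. They proved the strong $q$-log concavity of a sequence attached to $q$-descent polynomials by building it from two operations, taking partial sums and rescaling the $k$-th term by $q^{\pm k}$, both of which keep $2\times2$ minors coefficientwise nonnegative. Subgroup polynomials obey a recursion of the same kind, but only for $k\leq\la_1$; past that point negative terms appear. We avoid these terms by taking the partial sums along a chain of partitions and then using the self-duality of $L_\la(p)$.

Sections \ref{sec:subgroup-background}--\ref{sec:nm-background} collect the earlier results and elementary tools that we use. In Section \ref{sec:log-concavity}, Theorem \ref{thm:main} establishes (\ref{eq:question}) for all $\la$, in a stronger form which compares two different groups. Corollary \ref{cor:all-abelian} deduces that the subgroup lattice of every finite abelian group has log-concave rank sizes.

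In Section \ref{sec:unimodality}, Theorem \ref{thm:counterexample} uses the partial sum recursion to give infinitely many counterexamples to Butler's unimodality conjecture.

Section \ref{sec:nm} turns to the lattices themselves. Theorem \ref{thm:nm} determines when $L_\la(p)$ has the normalized matching property. One direction rests on Theorem \ref{thm:main}, and the other on a separate coupling argument. Corollary \ref{cor:scd} combines the two theorems to show that the subgroup lattice of $(\Z/N\Z)^r$ is strongly Sperner and has a symmetric chain decomposition for all $N$ and $r$.

\subsection{Subgroup polynomials} \label{sec:subgroup-background}

We often abbreviate $\al_\la(k;q)$ to $\al_\la(k)$. This polynomial is nonzero exactly when $0\leq k\leq n$, and duality for finite abelian groups gives
\begin{equation} \label{eq:symmetry}
\al_\la(k)=\al_\la(n-k).
\end{equation}
Theorem \ref{thm:main} extends the following result to all types. The case $m=n$ is also due to Butler \cite{Butler-qlc}.

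\begin{theorem}[Krattenthaler \cite{Krattenthaler}] \label{thm:krattenthaler}
For nonnegative integers $m\leq n$ and $k\leq \ell$,
\[
\qbinom{n}{k}\qbinom{m}{\ell}-\qbinom{n}{k-1}\qbinom{m}{\ell+1}\in\Nq.
\]
\end{theorem}

A sequence is \emph{unimodal} if it weakly increases and then weakly decreases. Each of the products (\ref{eq:type-count}) is known to have unimodal coefficients. Theorem \ref{thm:counterexample} refutes the corresponding statement for their sum, which Anil Kumar \cite{Anil-Kumar} records as having been open for over twenty-five years.

\begin{conj}[Butler \cite{Butler-memoir}; see {\cite[Section 1]{Anil-Kumar}}] \label{conj:butler}
For all $\la$ and $k$, the coefficients of $\al_\la(k;q)$ form a unimodal sequence.
\end{conj}

For $\la\neq\emptyset$, let $\wh\la=(\la_2,\la_3,\ldots)$, and let $\la^-$ be the partition obtained by subtracting $1$ from the last of the largest parts of $\la$. We also set $\wh\emptyset=\emptyset$. Define
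\[
F_\la(x)=\sum_k\al_\la(k;q)x^k.
\]
The next two lemmas are known, and we include their short proofs. Takegahara \cite{Takegahara} used Stehling's formulas to reprove the unimodality theorem of \cite{Butler-unimodal}.

\begin{lemma}[Stehling \cite{Stehling}] \label{lem:stehling}
Let $\la$ be a partition of $n\geq1$, and put $B(x)=F_{\wh\la}(qx)$ and $B^*(x)=x^nB(1/x)$. Then
\[
F_\la=xF_{\la^-}+B=F_{\la^-}+B^*.
\]
\end{lemma}
\begin{proof}
Write $G=G_\la(p)=C\times G_{\wh\la}(p)$ with $C$ cyclic, and let $Z\leq C$ have order $p$. Since $G/Z$ has type $\la^-$, there are $\al_{\la^-}(k-1;p)$ subgroups of order $p^k$ containing $Z$. The other subgroups of order $p^k$ are those meeting $C$ trivially. These are the graphs of homomorphisms $K\to C$, where $K\leq G_{\wh\la}(p)$ has order $p^k$. The exponent of $K$ divides $|C|$, so each $K$ has exactly $p^k$ such homomorphisms. Thus the first equality holds at every prime, and hence identically in $q$. To get the second, replace $x$ by $1/x$, multiply by $x^n$, and apply (\ref{eq:symmetry}) to $\la$ and $\la^-$.
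\end{proof}

\begin{lemma}[see {\cite[Lemma 2.3]{Hironaka}}] \label{lem:partial-sums}
If $\la\neq\emptyset$ and $k\leq\la_1$, then $\al_\la(k)=\sum_{j\leq k}q^j\al_{\wh\la}(j)$. Equivalently,
\[
F_\la(x)\equiv\frac{F_{\wh\la}(qx)}{1-x}\pmod{x^{\la_1+1}}.
\]
\end{lemma}
\begin{proof}
Lemma \ref{lem:stehling} gives $(1-x)F_\la=B-xB^*$. As $B$ has degree $n-\la_1$ in $x$, the polynomial $xB^*$ is divisible by $x^{\la_1+1}$.
\end{proof}

When iterating Lemma \ref{lem:partial-sums} we will use the $q$-binomial theorem:
\begin{equation} \label{eq:q-binomial-theorem}
\prod_{i=0}^{r-1}\frac{1}{1-q^ix}=\sum_{k\geq0}\qbinom{r-1+k}{k}x^k.
\end{equation}

\subsection{Strong $q$-log concavity and minors} \label{sec:minors}

A sequence $(f_i)$ in $\Nq$ without internal zeroes is \emph{strongly $q$-log concave} \cite{Sagan} if
\begin{equation} \label{eq:strong}
f_if_j-f_{i-1}f_{j+1}\in\Nq \quad\text{for all } i\leq j.
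\end{equation}
As in \cite{Gaetz-Gao}, we view (\ref{eq:strong}) as a condition on $2\times2$ minors, but we need to allow the two rows to come from different sequences. For $f=\sum f_ix^i$ and $g=\sum g_ix^i$ in $\Z[q][x]$, with $f_i=g_i=0$ for $i<0$, write
\[
f\preceq g \quad\text{if}\quad f_ig_j-f_jg_i\in\Nq \text{ for all integers } i<j.
\]
This is a coefficientwise form of the likelihood ratio order from the theory of total positivity. We never assume that $\preceq$ is transitive, and use only the following rules.

\begin{prop} \label{prop:rules}
Let $f,g,h\in\Z[q][x]$ and let $t\geq0$ be an integer.
\begin{itemize}
\item[(a)] We have $f\preceq f$. If $f\preceq g$ and $f\preceq h$, then $f\preceq g+h$. If $f\preceq h$ and $g\preceq h$, then $f+g\preceq h$.
\item[(b)] If $f\preceq g$, then $x^tf\preceq x^tg$. If $f\preceq x^tg$, then $f(qx)\preceq x^tg(qx)$.
\item[(c)] If $f\preceq g$ and both have degree at most $n$ in $x$, then $x^ng(1/x)\preceq x^nf(1/x)$.
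\item[(d)] Condition (\ref{eq:strong}) is equivalent to $f\preceq xf$, and it implies $f\preceq x^tf$.
\end{itemize}
\end{prop}
\begin{proof}
Part (a) holds because the minors are bilinear and alternating. In (b), the first operation reindexes the minors, and the second multiplies each of them by an integer power of $q$. In (c), each minor has both its rows and its columns exchanged.

The minors for $f\preceq xf$ are $f_if_{j-1}-f_{i-1}f_j$ with $i\leq j-1$, which gives the equivalence in (d). The minors for $f\preceq x^tf$ are $f_if_{j-t}-f_{i-t}f_j$ with $i<j$. Let $u=\min(i,j-t)$, $v=\max(i,j-t)$, and $w=u-(i-t)\geq0$. The minor is then $f_uf_v-f_{u-w}f_{v+w}$, a telescoping sum of $w$ expressions of the form (\ref{eq:strong}).
\end{proof}

\subsection{The normalized matching property} \label{sec:nm-background}

Let $P$ be a finite graded poset with ranks $P_0,\ldots,P_n$. For $A\subseteq P_k$, let $\nabla A$ be the set of elements covering some element of $A$, and $\Delta A$ the set of elements covered by some element of $A$. The poset has the \emph{normalized matching property} if
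\begin{equation} \label{eq:nm}
\frac{|\nabla A|}{|P_{k+1}|}\geq\frac{|A|}{|P_k|}\quad\text{for all } k<n \text{ and } A\subseteq P_k.
\end{equation}
In that case we also have $|\Delta A|/|P_k|\geq|A|/|P_{k+1}|$ for $A\subseteq P_{k+1}$, by applying (\ref{eq:nm}) to $P_k\setminus\Delta A$.

The poset is \emph{strongly Sperner} if, for each $j$, no union of $j$ antichains is larger than the union of the $j$ largest ranks; the case $j=1$ is the \emph{Sperner property}. A \emph{symmetric chain decomposition} is a partition of $P$ into saturated chains, each running from some rank $k$ to rank $n-k$. We need the following standard facts, which can all be found in Engel's book \cite{Engel}.

\begin{theorem} \label{thm:sperner-facts}
Let $P$ and $Q$ have the normalized matching property.
\begin{itemize}
\item[(a)] $P$ is strongly Sperner.
\item[(b)] \textup{(Griggs \cite{Griggs})} If the rank sizes of $P$ are symmetric and unimodal, then $P$ has a symmetric chain decomposition.
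\item[(c)] \textup{(Harper \cite{Harper}, Hsieh--Kleitman \cite{Hsieh-Kleitman})} If $P$ and $Q$ both have log-concave rank sizes, then $P\times Q$ has the normalized matching property and log-concave rank sizes.
\end{itemize}
\end{theorem}

J. Wang \cite{Wang} proved that subgroup lattices of homocyclic $p$-groups have the Sperner property. The strongest result on normalized matchings in these lattices of which we are aware is the following.

\begin{theorem}[J. Wang and Y. Wang \cite{Wang-Wang}] \label{thm:wang-wang}
For fixed $a$ and $r$, the lattice $L_{(a^r)}(p)$ has the normalized matching property for all sufficiently large primes $p$.
\end{theorem}

\section{$q$-log concavity of subgroup polynomials} \label{sec:log-concavity}

For a partition $\la$ of $n$ and $0\leq s\leq n$, let $\la^{(s)}$ be the result of applying the operation $\mu\mapsto\mu^-$ to $\la$ a total of $s$ times. Its Young diagram consists of the first $n-s$ boxes of $\la$, when the boxes are read down the columns from left to right. Taking $\la=(1^n)$ in the next theorem recovers Theorem \ref{thm:krattenthaler}.

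\begin{theorem} \label{thm:main}
For every partition $\la$ of $n$, the sequence $(\al_\la(k;q))_{k=0,\ldots,n}$ is strongly $q$-log concave. More generally, if $\mu=\la^{(s)}$ with $0\leq s\leq n$, then for all $k\leq\ell+1$:
\[
\al_\la(k;q)\,\al_\mu(\ell;q)-\al_\la(k-1;q)\,\al_\mu(\ell+1;q)\in\Nq.
\]
\end{theorem}
\begin{proof}
We will show that
\begin{equation} \label{eq:induction}
F_\la\preceq x^tF_{\la^{(s)}}\quad\text{whenever } 0\leq s\leq n \text{ and } t\geq s.
\end{equation}
This suffices. Indeed, for $t=s+\ell-k+1$ the minor in columns $n-k$ and $n-k+1$ is
\[
\al_\la(n-k)\,\al_\mu(n-s-\ell)-\al_\la(n-k+1)\,\al_\mu(n-s-\ell-1),
\]
which by (\ref{eq:symmetry}) is the polynomial in the statement.

We prove (\ref{eq:induction}) by induction on $n$. For $n=0$ it says that $1\preceq x^t$, which is clear. Let $n\geq1$, and for $0\leq s\leq n$ define
\[
\kappa_s=\wh{\la^{(s)}},\qquad A_s=x^sF_{\la^{(s)}}(x),\qquad B_s=x^sF_{\kappa_s}(qx).
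\]
We have $A_n=B_n=x^n$, and Lemma \ref{lem:stehling} gives $A_s=B_s+A_{s+1}$ for $s<n$. Hence the $A_s$ are partial sums:
\begin{equation} \label{eq:tail}
A_s=B_s+B_{s+1}+\cdots+B_n.
\end{equation}

We first compare the summands with each other. Let $\rho$ be a nonempty partition, padded with zeroes. If $\rho_1>\rho_2$ then $\wh{\rho^-}=\wh\rho$, while if $\rho_1=\rho_2$ then $\wh{\rho^-}=(\wh\rho\,)^-$. So each $\kappa_{s+1}$ is either $\kappa_s$ or $\kappa_s^-$, and for $s\leq u$ we have $\kappa_u=\kappa_s^{(w)}$ for some $w\leq u-s$. Since $|\kappa_s|<n$, the induction hypothesis gives
\[
F_{\kappa_s}\preceq x^{u-s+e}F_{\kappa_u}\quad\text{for all } e\geq0.
\]
By Proposition \ref{prop:rules}(b) it follows that $B_s\preceq x^eB_u$. Summing these relations by means of (\ref{eq:tail}) and Proposition \ref{prop:rules}(a), we obtain
\begin{equation} \label{eq:B-before-A}
B_s\preceq x^eA_u\quad\text{for all } 0\leq s\leq u\leq n \text{ and } e\geq0.
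\end{equation}

Next we show that $F_\la\preceq xF_\la$. In the notation of Lemma \ref{lem:stehling} we have $B=B_0$, so two instances of (\ref{eq:B-before-A}) are
\[
B\preceq A_1=xF_{\la^-}\qquad\text{and}\qquad B\preceq xA_0=xF_\la.
\]
By Proposition \ref{prop:rules}(c) and (\ref{eq:symmetry}), the first of these yields $F_{\la^-}\preceq B^*$. Adding $F_{\la^-}\preceq F_{\la^-}$ gives $F_{\la^-}\preceq F_{\la^-}+B^*=F_\la$, and therefore $xF_{\la^-}\preceq xF_\la$. Adding the second instance to this, we find that
\[
F_\la=xF_{\la^-}+B\preceq xF_\la.
\]

Finally, fix $s$ and $t$ as in (\ref{eq:induction}), and let $e=t-s$. We have $A_s\preceq x^eA_s$. For $s=0$ this follows from the previous paragraph and Proposition \ref{prop:rules}(d), and for $s\geq1$ it follows from the induction hypothesis for $\la^{(s)}$. By (\ref{eq:B-before-A}) we also have $B_i\preceq x^eA_s$ for each $i<s$. Thus
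\[
F_\la=B_0+\cdots+B_{s-1}+A_s\preceq x^eA_s=x^tF_{\la^{(s)}},
\]
which completes the induction.
\end{proof}

\begin{ex}
For $\la=(2,2)$, the partitions $\la^{(s)}$ are $(2,2)$, $(2,1)$, $(1,1)$, $(1)$, $\emptyset$, and the partitions $\kappa_s$ are $(2)$, $(1)$, $(1)$, $\emptyset$, $\emptyset$. The coefficients of $B_0,\ldots,B_4$ form the rows of
\[
\begin{pmatrix}
1&q&q^2&0&0\\
0&1&q&0&0\\
0&0&1&q&0\\
0&0&0&1&0\\
0&0&0&0&1
\end{pmatrix}.
\]
All $2\times2$ minors of this matrix lie in $\Nq$, and its column sums give
\begin{equation} \label{eq:F22}
F_{(2,2)}(x)=1+[2]_qx+[3]_qx^2+[2]_qx^3+x^4.
\end{equation}
\end{ex}

\begin{cor} \label{cor:all-abelian}
Let $G$ be a finite abelian group, and let $w_k$ be the number of subgroups of $G$ whose order is a product of $k$ primes, counted with multiplicity. Then $w_k^2\geq w_{k-1}w_{k+1}$ for all $k$.
\end{cor}
\begin{proof}
The subgroup lattice of $G$ is the product of those of its Sylow subgroups. Hence $(w_k)$ is a convolution of sequences of the form $(\al_\la(k;p))_{k=0,\ldots,|\la|}$. These are positive and, by Theorem \ref{thm:main}, log-concave. A convolution of positive log-concave sequences is log-concave (see \cite{Stanley-survey}).
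\end{proof}

\section{Non-unimodality of subgroup polynomials} \label{sec:unimodality}

We now fix $k$ and consider the coefficients of $\al_\la(k;q)$. The following theorem disproves Conjecture \ref{conj:butler}. The failure is a parity effect, similar to the one in Stanton's non-unimodal intervals of Young's lattice \cite{Stanton}, which suggested where to look.

\begin{theorem} \label{thm:counterexample}
Let $k\geq6$ be even, let $\la=(\la_1,\la_2,\la_3,2,2)$ be a partition with $\la_3\geq k$, and write $\al_\la(k;q)=\sum_dc_dq^d$. Then
\[
c_{k+4}=c_{k+5}+1=c_{k+6}.
\]
In particular, the coefficients of $\al_\la(k;q)$ are not unimodal.
\end{theorem}
\begin{proof}
Three applications of Lemma \ref{lem:partial-sums} give
\[
F_\la(x)\equiv\frac{F_{(2,2)}(q^3x)}{(1-x)(1-qx)(1-q^2x)}\pmod{x^{k+1}}.
\]
By (\ref{eq:q-binomial-theorem}) and (\ref{eq:F22}) we therefore have
\begin{equation} \label{eq:nine-terms}
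\al_\la(k;q)=\sum_{(j,s)}q^s\qbinom{k-j+2}{2},
\end{equation}
where $q^sx^j$ runs over the nine monomials of $F_{(2,2)}(q^3x)$. We list these according to the parity of $s$:
\[
\begin{array}{c|cccccc|ccc}
s&0&4&6&8&10&12&3&7&9\\
j&0&1&2&2&3&4&1&2&3\\ \hline
s-j&0&3&4&6&7&8&2&5&6
\end{array}
\]
For $N\geq0$,
\[
(1-q)\qbinom{N+2}{2}=\frac{(1-q^{N+1})(1-q^{N+2})}{1-q^2}
=\sum_{\substack{0\leq i\leq N\\ i\text{ even}}}q^i-\sum_{\substack{N<i\leq 2N+1\\ i\text{ odd}}}q^i.
\]
We apply this with $N=k-j$ and $i=d-s$, where $d\in\{k+5,k+6\}$. The bound $i\leq2N+1$ always holds, because $d\leq2k$ and $s\geq2j$. The bound $i\geq0$ holds whenever $i$ is even, because $d\geq11$ and $s\leq12$. So the contribution of the pair $(j,s)$ to $c_d-c_{d-1}$ is
\[
\begin{cases}
1&\text{if } s\equiv d \pmod 2 \text{ and } s-j\geq d-k,\\
-1&\text{if } s\not\equiv d \pmod 2 \text{ and } s-j<d-k,\\
0&\text{otherwise.}
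\end{cases}
\]
Since $k$ is even, the table gives $c_{k+5}-c_{k+4}=2-3=-1$ and $c_{k+6}-c_{k+5}=3-2=1$.
\end{proof}

\begin{ex}
For $\la=(6,6,6,2,2)$ and $k=6$, equation (\ref{eq:nine-terms}) gives
\[
(c_0,\ldots,c_{16})=(1,1,2,3,5,6,9,10,13,14,\mathbf{16},\mathbf{15},\mathbf{16},12,10,5,3).
\]
A smaller counterexample is $\mu=(5,5,4,2,2)$, again with $k=6$. The $p^4$-torsion subgroups of $G_\la(p)$ and $G_\mu(p)$ are isomorphic, so only the types $(6)$ and $(5,1)$ contribute to $\al_\la(6)-\al_\mu(6)$. By (\ref{eq:type-count}) this difference is
\[
q^{14}[3]_q+q^{11}[4]_q\bigl([3]_q-[2]_q\bigr).
\]
It is divisible by $q^{13}$, so $\al_\mu(6;q)$ also contains the terms $16q^{10}+15q^{11}+16q^{12}$.
\end{ex}

\begin{remark}
We do not know whether Conjecture \ref{conj:butler} holds for all partitions with at most four parts, or for all homocyclic groups.
\end{remark}

\section{Normalized matchings in subgroup lattices} \label{sec:nm}

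The next theorem extends Theorem \ref{thm:wang-wang} to all primes and supplies its converse.

\begin{theorem} \label{thm:nm}
Let $p$ be any prime. The lattice $L_\la(p)$ has the normalized matching property if and only if all parts of $\la$ are equal.
\end{theorem}

Log-concavity then allows us to combine different primes.

\begin{cor} \label{cor:scd}
For all positive integers $N$ and $r$, the subgroup lattice of $(\Z/N\Z)^r$ has the normalized matching property, is strongly Sperner, and has a symmetric chain decomposition.
\end{cor}
\begin{proof}
This lattice is a product of lattices $L_{(a^r)}(p)$. Each factor has the normalized matching property by Theorem \ref{thm:nm}, and its rank sizes are symmetric and log-concave by (\ref{eq:symmetry}) and Theorem \ref{thm:main}. By Theorem \ref{thm:sperner-facts}(c) the product has the normalized matching property and log-concave rank sizes. These rank sizes are symmetric and unimodal, so parts (a) and (b) of that theorem apply.
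\end{proof}

\subsection{Proof of Theorem \ref{thm:nm}}

In the next two lemmas $G=(\Z/p^a\Z)^r$ with $a,r\geq1$. We write the type of a subgroup as an integer vector $\nu$ with $a\geq\nu_1\geq\cdots\geq\nu_r\geq0$, and let $Y_k$ be the set of such vectors with sum $k$. Let $e_1,\ldots,e_r$ be the unit vectors. If $\nu_i>0$, let $D_i\nu$ be the weakly decreasing rearrangement of $\nu-e_i$, and if $\nu_j<a$, let $U_j\nu$ be that of $\nu+e_j$. Vectors are compared componentwise. Rearranging into weakly decreasing order preserves such inequalities, since the $i$-th largest entry of a vector is a monotone function of its entries.

The first lemma is a standard count.

\begin{lemma} \label{lem:covers}
Let $H\leq G$ have type $\nu$.
\begin{itemize}
\item[(a)] The multiset of types of the subgroups covered by $H$ consists of $p^{i-1}$ copies of $D_i\nu$ for each $i$ with $\nu_i>0$.
\item[(b)] The multiset of types of the subgroups covering $H$ consists of $p^{r-j}$ copies of $U_j\nu$ for each $j$ with $\nu_j<a$.
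\end{itemize}
\end{lemma}
\begin{proof}
Write $H=\bigoplus_i\langle h_i\rangle$ with $h_i$ of order $p^{\nu_i}$. Subgroups of index $p$ in $H$ correspond to nonzero homomorphisms $\varphi:H\to\Z/p\Z$ up to scaling. Let $i$ be the largest index with $\varphi(h_i)\neq0$, and scale so that $\varphi(h_i)=1$. Each $i$ with $\nu_i>0$ arises from $p^{i-1}$ such maps. For $m<i$ we have $\nu_m\geq\nu_i$, so subtracting a multiple of $h_i$ from $h_m$ gives another decomposition of $H$ with the same orders. We may thus assume that $\varphi(h_m)=0$ for all $m\neq i$, and then $\ker\varphi$ visibly has type $D_i\nu$. This proves (a).

By the Smith normal form, $G/H$ has type $(a-\nu_r,\ldots,a-\nu_1)$. This is also the type of the annihilator $H^\perp$ in the character group of $G$. The character group is isomorphic to $G$, and $H\mapsto H^\perp$ is an inclusion-reversing bijection. So (b) follows by applying (a) to $H^\perp$ with $i=r+1-j$.
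\end{proof}

Let $\pi_k$ be the distribution on $Y_k$ of the type of a uniformly random subgroup of order $p^k$. We compare $\pi_k$ and $\pi_{k+1}$ by running two Markov chains with the same random choices, a device familiar from attractive particle systems (see \cite{Liggett}).

\begin{lemma} \label{lem:coupling}
For $0\leq k<ar$ there is a probability distribution on
\[
\Omega=\{(\nu,\rho)\in Y_k\times Y_{k+1} \: : \: \nu\leq\rho\}
\]
whose marginals are $\pi_k$ and $\pi_{k+1}$.
\end{lemma}
\begin{proof}
For $1\leq i,j\leq r$ define
\[
\Phi_{ij}(\nu)=\begin{cases}U_jD_i\nu&\text{if } \nu_i>0 \text{ and } (D_i\nu)_j<a,\\ \nu&\text{otherwise.}\end{cases}
\]
Choosing $(i,j)$ with probability $p^{i-1}p^{r-j}/[r]_p^2$ and applying $\Phi_{ij}$ defines a Markov chain on each set $Y_m$.

We claim that $\pi_m$ is stationary for this chain. Consider the following walk on subgroups of order $p^m$. From $H$, for each pair $(K,H')$ such that $H$ and $H'$ both cover $K$, move to $H'$ with probability $[r]_p^{-2}$. Here $H'=H$ is allowed, and with the remaining probability we stay at $H$. By Lemma \ref{lem:covers} these probabilities sum to at most $1$, and the type of the subgroup evolves according to the chain on $Y_m$. For $H\neq H'$ the transition probability is $[r]_p^{-2}$ if $|H\cap H'|=p^{m-1}$, and is $0$ otherwise. This is symmetric in $H$ and $H'$, so the uniform distribution is stationary for the walk, and the claim follows.

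The chain on $Y_m$ has no other stationary distribution. Indeed, if two entries of $\nu$ lie strictly between $0$ and $a$, then lowering the smaller and raising the larger (in either order of choice if they are equal) is a move of the chain, and it increases $\sum_i\nu_i^2$. So from every state we can reach the unique state with at most one entry strictly between $0$ and $a$. The chain therefore has only one recurrent class.

We now check that $\Phi_{ij}(\nu)\leq\Phi_{ij}(\rho)$ for all $(\nu,\rho)\in\Omega$. Suppose first that $\nu_i=0$, so that $\Phi_{ij}(\nu)=\nu$. If $\Phi_{ij}(\rho)=\rho$ there is nothing to prove. Otherwise $\rho_i>0$, which forces $\rho=\nu+e_i$, and then $\Phi_{ij}(\rho)=U_j\nu\geq\nu$. Suppose instead that $\nu_i>0$, and let $\sigma=D_i\nu$ and $\tau=D_i\rho$. Then $\sigma\leq\tau$, and their sums differ by $1$. There are three cases:
\begin{itemize}
\item If $\tau_j<a$, then $\Phi_{ij}(\nu)=U_j\sigma\leq U_j\tau=\Phi_{ij}(\rho)$.
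\item If $\sigma_j=a$, then $\Phi_{ij}$ fixes both $\nu$ and $\rho$.
\item If $\sigma_j<a=\tau_j$, then $\tau=\sigma+e_j$, and so $\Phi_{ij}(\nu)=\tau\leq\rho=\Phi_{ij}(\rho)$.
\end{itemize}

Applying the same random $\Phi_{ij}$ to both coordinates thus defines a Markov chain on the nonempty finite set $\Omega$. Take any stationary distribution of this chain. Its marginals are stationary for the chains on $Y_k$ and $Y_{k+1}$, so they equal $\pi_k$ and $\pi_{k+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nm}]
We may assume $\la\neq\emptyset$. Write $w_k=\al_\la(k;p)$.

Suppose that $\la=(a^r)$, and let $A$ be a set of subgroups of order $p^k$ with $k<ar$. Let $S_\nu$ be the set of subgroups of type $\nu$. For $(\nu,\rho)\in\Omega$, Lemma \ref{lem:covers} shows that the containment graph between $S_\nu$ and $S_\rho$ has constant positive degree on each side. Counting the edges that leave $A\cap S_\nu$ gives
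\[
\frac{|\nabla A\cap S_\rho|}{|S_\rho|}\geq\frac{|A\cap S_\nu|}{|S_\nu|}.
\]
Average this inequality over the distribution from Lemma \ref{lem:coupling}. Since $\pi_k(\nu)=|S_\nu|/w_k$ and $\pi_{k+1}(\rho)=|S_\rho|/w_{k+1}$, the result is $|\nabla A|/w_{k+1}\geq|A|/w_k$, as required.

For the converse, suppose that $\la$ has $r$ nonzero parts, with $a=\la_1$ larger than $b=\la_r$, and that $L_\la(p)$ has the normalized matching property. Note that $a,r\geq2$. Let $X$ be the set of elements of order $p^a$ in $G_\la(p)$, and let $A$ be the set of cyclic subgroups they generate. The generators of the members of $\Delta A$ are exactly the elements of $pX$. Since $a\geq2$, the set $X$ is a union of cosets of the $p$-torsion subgroup, and so $|pX|=|X|/p^r$. Therefore
\[
|A|=\frac{|X|}{p^{a-1}(p-1)},\qquad|\Delta A|=\frac{|X|}{p^{r}\,p^{a-2}(p-1)}=\frac{|A|}{p^{r-1}}.
\]
The normalized matching property now forces $w_a/w_{a-1}\geq p^{r-1}$. By Theorem \ref{thm:main} the ratios $w_k/w_{k-1}$ weakly decrease, and $b+1\leq a$, so
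\begin{equation} \label{eq:ratio}
w_{b+1}\geq p^{r-1}w_b.
\end{equation}

Let $\mu$ have $r-1$ parts equal to $b+1$ and one part equal to $b$. The $p^{b+1}$-torsion subgroup of $G_\la(p)$ embeds in $G_\mu(p)$, and the $p^b$-torsion subgroups of both groups have type $(b^r)$. Hence $w_{b+1}\leq\al_\mu(b+1;p)$ and $w_b=\al_\mu(b;p)$. Applying Lemma \ref{lem:partial-sums} a total of $r-1$ times gives
\[
F_\mu(x)\equiv\frac{1-(q^{r-1}x)^{b+1}}{(1-x)(1-qx)\cdots(1-q^{r-1}x)}\pmod{x^{b+2}}.
\]
By (\ref{eq:q-binomial-theorem}) and the $q$-Pascal identity,
\begin{align*}
w_{b+1}-p^{r-1}w_b&\leq\pbinom{r+b}{b+1}-p^{r-1}\pbinom{r+b-1}{b}-p^{(r-1)(b+1)}\\
&=\pbinom{r+b-1}{b+1}-p^{(r-1)(b+1)}\\
&=\prod_{i=1}^{b+1}\frac{p^{r-2+i}-1}{p^i-1}-p^{(r-1)(b+1)}.
\end{align*}
Since $p^i-1\geq p^{i-1}$, each factor of the product is less than $p^{r-1}$. The last expression is therefore negative, contradicting (\ref{eq:ratio}).
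\end{proof}

\end{document}
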